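\documentclass[draftcls,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rD}{\mathrm{D}}

\begin{document}

\title{A Short Proof of the Directional Water-Filling Theorem for Two-Hop Energy Harvesting Communication Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An energy harvesting (EH) source that communicates through a half-duplex, battery-powered relay has to choose its schedule and its power together. Luo, Zhang and Letaief showed that the maximum throughput of this system does not change when the EH profile is relaxed to its directional water-filling (DWF) profile, and that the optimal powers and transmission times do not change either. In this paper, we give a short, self-contained proof of their theorem. The key step is to group each relay transmission with the source transmission whose data it carries. This cuts any policy into pieces that pass no data to one another. Rearranging the pieces proves that the two throughputs are equal, without finding an optimal policy first. Jensen's inequality and one exchange of time then show that all optimal policies have the same parameters. The peak power and total energy constraints of the relay are handled together.
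\end{abstract}

\section{Introduction}

Energy harvesting (EH) lets a wireless node live on energy collected from its surroundings. This energy comes in over time and cannot be spent in advance, so the transmit power must follow the arrivals even on a static channel. With a half-duplex relay, the source must also share the channel with a node that can only forward what it has already received. Scheduling and power allocation are then coupled.

\subsection{Related Works and Motivations}

For a single link, the optimal offline power allocation was found in \cite{YU} and developed into directional water-filling (DWF) in \cite{Ozel}. Half-duplex two-hop systems were solved for one energy arrival at the source in \cite{GD}, and for two arrivals at each node in \cite{OE12}. Luo, Zhang and Letaief \cite{LZL} treated any number of arrivals at the source, with a non-EH relay. They introduced the \emph{DWF EH profile}, in which all the energy of a DWF interval is available at the start of that interval. Their main result \cite[Theorem 2]{LZL} is that this relaxation changes neither the maximum throughput nor, in any DWF interval, the optimal powers and the total source period.

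The proof in \cite{LZL} has three stages. It first derives the structure of the optimum under the DWF EH profile, by a three-case analysis that relies on Lemmas 1 and 7 of \cite{OE12}. It next solves that problem separately for an energy constrained relay, a power constrained relay, and a relay with both constraints. It finally converts the solution to the original profile by iterative rescheduling. Later, Orhan and Erkip \cite{OE15} gave a convex formulation with two EH nodes and logarithmic rates, and studied it through its KKT conditions. In both approaches the relay buffer links each interval to the next, and its state has to be analyzed together with that of the source battery.

\subsection{Contributions}

We will remove the relay buffer from the problem at the outset. Lemma \ref{lem:cut} cuts any policy into pieces that are exactly as long as the DWF intervals, and in each of which the relay sends no more data than the source. The pieces need not be intervals, and only the distribution of the power in each one matters. The equality of the throughputs follows by replaying these distributions between consecutive energy arrivals. Since all constraints are linear in the distributions, the optimal parameters are unique by averaging, and their structure follows from uniqueness.

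The proof needs no Lagrange multipliers, no derivatives, no distinction between the relay constraints, and no lemma from the works above. It applies to every optimal policy, and it yields the structure theorem \cite[Theorem 1]{LZL} as well.

Several ingredients are borrowed. The theorem and the DWF EH profile are due to \cite{LZL}, whose proof also swaps source time with relay time. Putting the source before the relay within an interval appears in \cite{GD} and \cite[Section III]{OE15}. Passing time from one hop to the other, as in our Lemma \ref{lem:pair}, is the argument of \cite[Lemma 8]{OE12}. Forwarding without waiting was used for age minimization in \cite{AU}, and replacing a control by its distribution is the classical relaxation of \cite{Young}. Our contributions are the cut of Lemma \ref{lem:cut} and the short route that it opens.

Section II gives the model. Section III proves the upper bound and the main theorem, and Section IV concludes. Two proofs are placed in the appendices.

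\section{System Model and Problem Formulation}

The model is that of \cite{LZL}. An EH source reaches its destination only through a half-duplex decode-and-forward relay, and its battery and the relay's data buffer are unlimited. On either hop, power $P$ gives rate $g(P)$. The function $g$ is continuous, increasing and strictly concave, and $g(0)=0$ because a silent node sends nothing. Hence $g(P)/P$ is strictly decreasing, or equivalently
\begin{equation}
x\mapsto x\,g(c/x)\ \text{ is strictly increasing on }(0,\infty)\text{ for each }c>0. \label{eq:time}
\end{equation}
Table \ref{tab:not} collects the notation.

\begin{table}
\caption{Main notations}\label{tab:not}
\centering
\begin{tabular}{|c||l|}
\hline
Symbols & Definition\\ \hline\hline
$H$, $H^{\rD}$ & Original and DWF EH profiles\\ \hline
$z^{+}(t)$, $z^{-}(t)$ & Source and relay powers at time $t$\\ \hline
$D^{\rS}(t)$, $D^{\rR}(t)$ & Data sent up to $t$ by the source and by the relay\\ \hline
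$P_M$, $E^{\rR}$ & Peak power and total energy of the relay\\ \hline
$I_k$, $T_k$, $p_k$ & The $k$-th DWF interval, its length, and its single-hop power\\ \hline
$a(\mu)$, $b(\mu)$ & Mean source and relay powers under a distribution $\mu$\\ \hline
$s(\mu)$, $r(\mu)$ & Mean source and relay rates under $\mu$\\ \hline
\end{tabular}
\end{table}

\subsection{Energy Harvesting Model}

The source receives energy $E_i>0$ at time $t_i$, $1\le i\le N$, where $0=t_1<\dots<t_N<t_{N+1}=T$. The arrivals are known in advance. The \emph{EH profile} is $H(t)=\sum_{t_i<t}E_i$, which equals $H(t_{i+1})$ throughout the \emph{arrival interval} $(t_i,t_{i+1}]$. Consumed energy is continuous in time, so it makes no difference whether $H(t)$ counts an arrival at $t$ itself.

\subsection{Transmission Policy}

As the two nodes never transmit together, one signed function describes both. A \emph{policy} is a measurable real function $z\ge -P_M$ on $[0,T]$. The source uses power $z^{+}=\max\{z,0\}$ and the relay uses power $z^{-}=\max\{-z,0\}$. The data they have sent by time $t$ are
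\[
D^{\rS}(t)=\int_0^t g(z^{+}),\qquad D^{\rR}(t)=\int_0^t g(z^{-}).
\]

\subsection{Problem Formulation}

The relay has peak power $P_M>0$ and total energy $E^{\rR}>0$, one of which may be infinite. The throughput maximization problem is
\begin{align*}
\textbf{RMAX:}\quad \max_{z}\quad & D^{\rR}(T)\\
\text{s.t.}\quad & \int_0^t z^{+}\le H(t),\quad D^{\rR}(t)\le D^{\rS}(t),\quad t\in[0,T],\\
& \int_0^T z^{-}\le E^{\rR}.
\end{align*}
We denote the supremum by $V(H)$.

\section{Short-term Throughput Maximization}

In this section, we will bound the throughput under the DWF EH profile by the value of a linear problem, and then attain that value under the original profile.

\subsection{The DWF EH Profile}

The single-hop DWF energy curve $C$ is the lower convex hull of the points $(t_i,H(t_i))$, $1\le i\le N+1$. Its vertices occur at times $0=\tau_0<\dots<\tau_K=T$, each of which is one of the $t_i$. The $k$-th \emph{DWF interval} is $I_k=(\tau_{k-1},\tau_k]$. Let $T_k$ be its length and $p_k$ the slope of $C$ on it. By construction,
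\begin{equation}
0<p_1<\dots<p_K,\qquad C(t_i)\le H(t_i),\qquad C(\tau_k)=H(\tau_k)=\sum_{j\le k}T_jp_j. \label{eq:hull}
\end{equation}
The \emph{DWF EH profile} is given by $H^{\rD}(0)=0$ and $H^{\rD}(t)=H(\tau_k)$ for $t\in I_k$. Since $H\le H^{\rD}$, a policy that is feasible for $H$ is feasible for $H^{\rD}$.

\subsection{Throughput Upper Bound from Transmission Plans}

For a probability distribution $\mu$ of the signed power $z\ge-P_M$, put
\[
a(\mu)=\int z^{+}d\mu,\quad b(\mu)=\int z^{-}d\mu,\quad s(\mu)=\int g(z^{+})\,d\mu,\quad r(\mu)=\int g(z^{-})\,d\mu .
\]
A \emph{plan} is a list of such distributions $(\mu_1,\dots,\mu_K)$ that satisfies, for all $k$,
\begin{equation}
r(\mu_k)\le s(\mu_k),\qquad
\Delta_k:=\sum_{j\le k}T_j\bigl(p_j-a(\mu_j)\bigr)\ge0,\qquad
\sum_{j=1}^{K}T_j\,b(\mu_j)\le E^{\rR}. \label{eq:plan}
\end{equation}
Its \emph{value} is $\sum_kT_k\,r(\mu_k)$, and $V^{*}$ is the supremum of the values. Write $\delta_x$ for the point mass at $x$. Taking every $\mu_k=\frac12(\delta_{\varepsilon}+\delta_{-\varepsilon})$ with $\varepsilon$ small shows that $V^{*}>0$.

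\begin{lem}\label{lem:cut}
Every policy that is feasible for $H^{\rD}$ yields a plan whose value is the throughput of the policy.
\end{lem}

\begin{IEEEproof}
For $u\in[0,T]$, collect the non-relay time up to $u$ and the relay time spent on the data sent up to $u$:
\[
B(u)=\{t\le u:\ z(t)\ge0\}\ \cup\ \{t\le T:\ z(t)<0,\ D^{\rR}(t)\le D^{\rS}(u)\}.
\]
These sets grow with $u$, and data causality gives $B(u)\supseteq[0,u]$. Each level set of $D^{\rR}$ is an interval on which $z\ge0$ almost everywhere. Hence the measure $|B(u)|$ is continuous in $u$ and vanishes at $u=0$. We can therefore choose $0=u_0<u_1<\dots<u_K$ with
\[
u_k\le\tau_k,\qquad |B(u_k)|=\tau_k .
\]
The pieces $A_k=B(u_k)\setminus B(u_{k-1})$ have measures $T_k$ and partition $[0,T]$ up to a null set. Let $\mu_k$ be the distribution of $z(t)$ for $t$ uniform in $A_k$.

During $A_k$ the source sends exactly $D^{\rS}(u_k)-D^{\rS}(u_{k-1})$ bits. The relay is active in $A_k$ only while $D^{\rR}$ lies between $D^{\rS}(u_{k-1})$ and $D^{\rS}(u_k)$, so it sends at most as many. Thus $r(\mu_k)\le s(\mu_k)$. Next,
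\begin{equation}
\sum_{j\le k}T_j\,a(\mu_j)=\int_0^{u_k}z^{+}\le\int_0^{\tau_k}z^{+}\le H^{\rD}(\tau_k)=\sum_{j\le k}T_jp_j, \label{eq:energy}
\end{equation}
so $\Delta_k\ge0$. The total energy and data of the relay are those of the policy, because the $A_k$ form a partition.
\end{IEEEproof}

Call $\mu$ a \emph{balanced pair} if
\[
\mu=\alpha\,\delta_{P}+(1-\alpha)\,\delta_{-Q},\qquad P,Q>0,\qquad \alpha\,g(P)=(1-\alpha)\,g(Q).
\]
The last equation determines $\alpha\in(0,1)$ from $P$ and $Q$.

\begin{thm}\label{thm:plan}
There is at most one optimal plan. In it, every $\mu_k$ is a balanced pair with $a(\mu_k)=p_k$.
\end{thm}

\begin{IEEEproof}
See Appendix 1.
\end{IEEEproof}

\subsection{Achievability of the Upper Bound with the Original EH Profile}

We can now prove the main theorem of \cite{LZL}.

\begin{thm}\label{thm:main}
For \textbf{Problem RMAX}, the following hold.

1) $V(H)=V(H^{\rD})$, and an optimal policy exists for one profile if and only if one exists for the other.

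2) There are constants $P_k^{\rS},P_k^{\rR}>0$ and $T_k^{\rS}\in(0,T_k)$, $1\le k\le K$, that are shared by all optimal policies for both profiles. Up to a null set, each such policy divides $I_k$ into a total time $T_k^{\rS}$ in which the source transmits at power $P_k^{\rS}$, and a total time $T_k-T_k^{\rS}$ in which the relay transmits at power $P_k^{\rR}$. Moreover,
\begin{equation}
T_k^{\rS}P_k^{\rS}=T_kp_k,\qquad T_k^{\rS}\,g(P_k^{\rS})=(T_k-T_k^{\rS})\,g(P_k^{\rR}). \label{eq:empty}
\end{equation}
\end{thm}

\begin{IEEEproof}
1) We replay a given plan as follows. On each arrival interval contained in $I_k$, let $z$ be the nonincreasing function with distribution $\mu_k$. The throughput and the relay energy are those of the plan. In each arrival interval the source finishes before the relay starts and sends at least as much data, so data causality holds.

Let $L$ be the continuous function with $L(0)=0$ and slope $a(\mu_k)$ on $I_k$. We have $L(\tau_k)\le C(\tau_k)$ because $\Delta_k\ge0$. Both functions are linear on each $I_k$, so $L\le C$ everywhere. For $t\in(t_i,t_{i+1}]$, (\ref{eq:hull}) now gives
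\[
\int_0^tz^{+}\le\int_0^{t_{i+1}}z^{+}=L(t_{i+1})\le C(t_{i+1})\le H(t_{i+1})=H(t).
\]
Hence $z$ is feasible for $H$. Together with Lemma \ref{lem:cut}, this shows that policies for $H$, policies for $H^{\rD}$, and plans achieve exactly the same set of values.

2) Let $z$ be optimal for either profile. By Part 1, the plan that Lemma \ref{lem:cut} cuts from $z$ is optimal, so it is the plan of Theorem \ref{thm:plan}. It remains to show that $A_k=I_k$ up to a null set.

No $\mu_k$ has mass at $0$, so $z\ne0$ almost everywhere. Since $\Delta_k=0$, equality holds in (\ref{eq:energy}). Therefore $z<0$ almost everywhere on $(u_k,\tau_k]$. It follows that $D^{\rS}(u_k)=D^{\rS}(\tau_k)$ and that $B(\tau_k)\setminus B(u_k)$ is null. But $B(\tau_k)\supseteq[0,\tau_k]$ and $|B(u_k)|=\tau_k$. Hence $B(u_k)=[0,\tau_k]$ and $A_k=I_k$, up to null sets.

Thus $z$ has the distribution $\mu_k=\alpha_k\delta_{P_k^{\rS}}+(1-\alpha_k)\delta_{-P_k^{\rR}}$ on $I_k$, and $\mu_k$ does not depend on $z$. Put $T_k^{\rS}=\alpha_kT_k$. The identities (\ref{eq:empty}) restate that $a(\mu_k)=p_k$ and that $\mu_k$ is balanced.
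\end{IEEEproof}

\begin{rem}
By (\ref{eq:empty}), the source battery and the relay buffer are both empty at the end of every DWF interval. Part 2 therefore contains \cite[Theorem 1]{LZL}. Part 1 does not use Theorem \ref{thm:plan} at all.
\end{rem}

\begin{rem}
The replay of the optimal plan is explicit. In each arrival interval inside $I_k$, the source transmits for the first fraction $\alpha_k$ of the time and the relay for the rest. Every replay has at most $N$ source-relay stage pairs, so Theorem \ref{thm:main} also holds if only policies with finitely many stages are allowed.
\end{rem}

\begin{rem}
The statement in \cite{LZL} presupposes that optimal policies exist. Appendix 2 shows that they do whenever $g(P)/P\to0$ as $P\to\infty$, which covers the Shannon rate. Some such condition is needed. Take $g(P)=P+\log(1+P)$, $N=1$, $E^{\rR}=\infty$ and $E_1\ge T g(P_M)$. The source can send $E_1$ bits in an arbitrarily short time, so the throughput can approach $Tg(P_M)$. It cannot reach this value, because the source needs some time. Theorem \ref{thm:main} itself requires no growth condition.
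\end{rem}

\section{Conclusions}

In this paper, we gave a short proof that the original and DWF EH profiles lead to the same two-hop throughput and the same optimal parameters. Cutting a policy according to the data it carries removes the relay buffer and leaves a linear problem. The equality of the throughputs uses only that the DWF curve lies below the EH profile and meets it at the DWF points. The increasing slopes of the curve and the strict concavity of the rate are needed only to identify the optimal policies.

\section*{Appendix 1\quad Proof of Theorem \ref{thm:plan}}

\begin{lem}\label{lem:pair}
Let $0<r(\mu)\le s(\mu)$ and $a'\ge a(\mu)$. Unless $\mu$ is a balanced pair and $a'=a(\mu)$, there is a distribution $\nu$ with
\[
a(\nu)\le a',\qquad b(\nu)\le b(\mu),\qquad r(\mu)<r(\nu)\le s(\nu).
\]
\end{lem}

\begin{IEEEproof}
Put $\alpha=\mu([0,\infty))\in(0,1)$, $P=a'/\alpha>0$ and $Q=b(\mu)/(1-\alpha)\in(0,P_M]$. By Jensen's inequality,
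\[
\alpha\,g(P)\ge s(\mu)\ge r(\mu),\qquad (1-\alpha)\,g(Q)\ge r(\mu).
\]
If equality holds throughout, then $a'=a(\mu)$, and $\mu$ is a balanced pair by strict concavity.

Otherwise, under $\alpha\delta_P+(1-\alpha)\delta_{-Q}$ one node has mean rate above $r(\mu)$ and the other has mean rate at least $r(\mu)$. Pass a little time from the first node to the second, letting the first keep its power and the second keep its energy. No power or energy grows, and by (\ref{eq:time}) both mean rates now exceed $r(\mu)$. If the relay's rate is the larger one, let the relay idle for part of its time so that the two agree. The result is $\nu$.
\end{IEEEproof}

Suppose that an optimal plan exists. Call a plan \emph{reduced} if $\mu_k=\delta_0$ whenever $r(\mu_k)=0$. Replacing such entries by $\delta_0$ reduces any plan without changing its value. By Lemma \ref{lem:pair}, each entry of a reduced optimal plan is $\delta_0$ or a balanced pair.

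\emph{Step 1: There is only one reduced optimal plan.} By linearity, the average of two such plans is a third. If its $k$-th entry is $\delta_0$, then so are the two entries that were averaged. If it is a balanced pair on $\{P,-Q\}$, then both entries are supported on $\{P,-Q\}$. They are then balanced pairs with the same powers, and so they are equal.

\emph{Step 2: This plan has $a(\mu_k)=p_k$ for all $k$.} Write $a_k=a(\mu_k)$. For $k<K$ and small $\varepsilon>0$, exchange a time $\varepsilon$ between two neighboring entries:
\[
\mu_k'=\mu_k+\frac{\varepsilon}{T_k}(\mu_{k+1}-\mu_k),\qquad
\mu_{k+1}'=\mu_{k+1}+\frac{\varepsilon}{T_{k+1}}(\mu_k-\mu_{k+1}).
\]
The new entries are convex combinations of the old ones, and $T_k\mu_k+T_{k+1}\mu_{k+1}$ is unchanged. So the list stays reduced, keeps its value, and satisfies (\ref{eq:plan}), except possibly for the condition on $\Delta_k$, which becomes $\Delta_k-\varepsilon(a_{k+1}-a_k)\ge0$. By Step 1, no second reduced optimal plan can arise in this way. Hence
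\begin{equation}
a_k\le a_{k+1},\qquad\text{with equality if }\Delta_k>0. \label{eq:mono}
\end{equation}
Since $V^{*}>0$, some $a_k$ is positive. Then $a_K>0$ by (\ref{eq:mono}), so $\mu_K\neq\delta_0$ and $r(\mu_K)>0$. Lemma \ref{lem:pair} with $a'=a_K+\Delta_K/T_K$ now gives $\Delta_K=0$.

Set $\Delta_0=0$, and let $k$ be the first index at which $\Delta_k$ is largest. If $\Delta_k>0$, then $0<k<K$ and $\Delta_{k-1}<\Delta_k\ge\Delta_{k+1}$. This means that
\[
a_k<p_k<p_{k+1}\le a_{k+1},
\]
contrary to (\ref{eq:mono}). So every $\Delta_k$ is zero, that is, $a_k=p_k$ for all $k$.

Finally, $p_k>0$, so the reduced optimal plan has no entry $\delta_0$. Every optimal plan reduces to it, and must therefore equal it. \hfill$\blacksquare$

\section*{Appendix 2\quad Existence of Optimal Policies}

Assume that $g(P)/P\to0$ as $P\to\infty$, and take plans whose values tend to $V^{*}$. By (\ref{eq:plan}), their entries satisfy $a(\mu_k)\le H(T)/T_k$ and $b(\mu_k)\le\min\{P_M,E^{\rR}/T_k\}$. So the means of $|z|$ are bounded.

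We use three standard facts \cite[Theorems 3.4, 3.5 and 5.1]{Bill}. Distributions with bounded means of $|z|$ have a weakly convergent subsequence. Along it, the mean of a nonnegative continuous function of $z$ is lower semicontinuous. That mean converges if the function is $o(|z|)$, since it is then uniformly integrable.

Pass to a subsequence along which all $K$ entries converge. The limits are supported on $z\ge-P_M$, the quantities $a$ and $b$ can only drop in the limit, and $s$ and $r$ converge. The limit is therefore a plan of value $V^{*}$, and its replay is optimal for both profiles. \hfill$\blacksquare$

\end{document}
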